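# A short proof of the $L^p$ and endpoint bounds for layer potentials with $t$-independent coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofmann, Mitrea and Morris deduced $L^p$, Hardy space, BMO and Hölder estimates for the layer potentials of $-\operatorname{div}A(x)\nabla$ from the $L^2$ theory. We give a short proof of all seven estimates in their theorem. It rests on one elementary fact: Meyers' gradient estimate remains true with a supremum over $t$ inside the integral.

## 1. Introduction

Let $n\ge2$. Write $X=(x,t)\in\mathbb R^n\times\mathbb R$ and $e=(0,\dots,0,1)$. Balls in $\mathbb R^{n+1}$ and $\mathbb R^n$ are denoted by $B(X,r)$ and $\Delta(x,r)$, and
$$\langle h\rangle_{\sigma,G}=\Big(\frac1{|G|}\int_G|h|^\sigma\Big)^{1/\sigma}.$$

Let $L=-\operatorname{div}A(x)\nabla$, where $A$ is a measurable complex $(n+1)\times(n+1)$ matrix, independent of $t$, with $\|A\|_\infty\le\Lambda$ and $\operatorname{Re}(A\xi\cdot\bar\xi)\ge\Lambda^{-1}|\xi|^2$. We assume the De Giorgi–Nash estimate for $L$ and $L^*$: for some $\alpha\in(0,1]$, every ball $B$ of radius $R$ and every weak solution $u$ in $2B$,
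$$|u(X)-u(Y)|\le C_0\,(|X-Y|/R)^\alpha\langle u\rangle_{2,2B},\qquad X,Y\in B.$$
Implicit constants depend only on $n,\Lambda,C_0,\alpha$ and the exponents involved.

Let $E(X,Y)$ be the fundamental solution and put $k_X(y)=\nabla_YE(X,Y)|_{Y=(y,0)}$. The single and double layer potentials are
$$\mathcal Sf(X)=\int_{\mathbb R^n}E(X,(y,0))f(y)\,dy,\qquad \mathcal Df(X)=-\int_{\mathbb R^n}\big(k_X(y)\cdot A(y)e\big)f(y)\,dy .$$
The boundary operators are $Sf=\mathcal Sf(\cdot,0)$ and $\widetilde Kf=\partial_\nu\mathcal Sf-\frac12f$, where the conormal derivative is defined by
$$\int_{\mathbb R^n}\partial_\nu u\;\Phi(\cdot,0)=\iint_{\mathbb R^{n+1}_+}A\nabla u\cdot\nabla\Phi,\qquad\Phi\in C_0^\infty(\mathbb R^{n+1}).$$
The nontangential maximal functions are
$$N_*F(z)=\sup_{|x-z|<s}|F(x,s)|,\qquad \widetilde N_*F(z)=\sup_{|x-z|<s}\langle F\rangle_{2,B((x,s),s/4)}.$$
We write $H^p$ for the real Hardy space, so $H^p=L^p$ when $p>1$.

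**Theorem** (Hofmann–Mitrea–Morris [HMM]). *There is $q>2$, depending only on $n$ and $\Lambda$, such that the following hold. For $\frac n{n+\alpha}<p<q$,*
$$\sup_{t>0}\|\nabla\mathcal Sf(\cdot,t)\|_p\lesssim\|f\|_{H^p},\tag{T1}$$
$$\|\widetilde N_*(\nabla\mathcal Sf)\|_p\lesssim\|f\|_{H^p},\tag{T2}$$
$$\|\nabla_xSf\|_{H^p}\lesssim\|f\|_{H^p},\tag{T3}$$
$$\|\widetilde Kf\|_{H^p}\lesssim\|f\|_{H^p}.\tag{T4}$$
*Moreover, with $q'=q/(q-1)$ and $Q$ ranging over cubes in $\mathbb R^n$,*
$$\|N_*(\mathcal Df)\|_p\lesssim\|f\|_p,\qquad q'<p<\infty,\tag{T5}$$
$$\sup_Q\frac1{|Q|}\int_0^{\ell(Q)}\!\!\int_Q|\nabla\mathcal Df|^2\,t\,dx\,dt\lesssim\|f\|^2_{BMO},\tag{T6}$$
$$\|\mathcal Df\|_{\dot C^\beta(\overline{\mathbb R^{n+1}_+})}\lesssim\|f\|_{\dot C^\beta(\mathbb R^n)},\qquad0<\beta<\alpha.\tag{T7}$$
*The same estimates hold for $L^*$ and in the lower half-space.*

This is the first main theorem of [HMM], where $q$ is called $p^+$. That paper goes on to apply it to boundary value problems. We do not revisit the application.

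### Previous work

The $L^2$ theory was begun in [AAAHK] and established in general by Rosén [R]; see also [GH]. It is the starting point of [HMM], and it is ours.

The theorem has been extended to Carleson perturbations [HMaMo], to systems [AM, AS] and to Besov data [BM]. The approach of [AS] goes through Hardy spaces adapted to first order operators. Barton [B] used a good-$\lambda$ argument to prove (T2) for $p$ between $2$ and the Meyers exponent, for operators of any order. These works aim at greater generality. The simplest proof of the whole theorem that I know of is the original one.

### What is new

The contribution is the proof. Gradient estimates on a *fixed* horizontal slice are in [AAAHK, Proposition 2.1] and, in $L^p$, in [BHM, Lemma 3.20]. Lemma 1 below keeps the supremum over slices inside an $L^q$ integral with $q>2$. It therefore controls slices, kernels and nontangential maximal functions at once. The table shows what this and a few related shortcuts replace.

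| Step | In [HMM] | Here |
|---|---|---|
| Slice and kernel bounds | Quoted from [AAAHK, §2] | Lemma 1 |
| (T1), (T2) for $p>2$ | Calderón–Zygmund theory and maximal singular integrals for $\partial_t\mathcal S$, Gehring's lemma, and the Cotlar-type [AAAHK, Lemma 4.8] | One splitting lemma and a short level-set argument |
| (T2) on atoms | A separate Kenig–Pipher type argument | The same sum as for (T1) |
| (T3), (T4) | Trace and jump lemmas of [AAAHK], a change of aperture lemma and an $L^{p(n+1)/n}$ embedding | Green's identity on a slice |
| $\mathcal D1$ is constant | Duality, then a separate argument in $t$ | The same identity |
| (T7) | $L^2$ bounds and a mean oscillation criterion | Kernel estimates, with no $L^2$ theory |

No lemma of [HMM] or [AAAHK] is used. The real-variable devices are known. The level-set argument is that of Caffarelli–Peral [CP] and Shen [Sh]. The use of molecules follows [HMM]. The proof of (T5) shortens the one in [HMM], which is credited there to Mayboroda. The splitting in (T6) is due to Fefferman and Stein [FS], and the chain in (T7) is the classical Hardy–Littlewood argument.

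## 2. What we quote

**The fundamental solution** [HK]. Away from the pole, $E(\cdot,Y)$ is a solution for $L$ and $\overline{E(X,\cdot)}$ is a solution for $L^*$. The fundamental solution of $L^*$ is $\overline{E(Y,X)}$. We have $E(X+he,Y+he)=E(X,Y)$ and
$$|E(X,Y)|\lesssim|X-Y|^{1-n}.\tag{1}$$
If $|X-X'|\le\frac12|X-Y|$, then
$$|E(X,Y)-E(X',Y)|+|E(Y,X)-E(Y,X')|\lesssim|X-X'|^\alpha|X-Y|^{1-n-\alpha}.\tag{2}$$

**The Caccioppoli–Meyers inequality** ([Me]; [Gi, Chapter V]). A *cylinder of radius $r$* is a set $Z=\Delta\times J$, where $\Delta$ has radius $r$ and $J$ is an open interval of length $2r$. There is $q=q(n,\Lambda)>2$ such that, if $1<\theta\le2$ and $u$ is a solution for $L$ or $L^*$ in the concentric dilate $\theta Z$, then
$$\langle\nabla u\rangle_{q,Z}\le C_\theta\, r^{-1}\langle u\rangle_{2,\theta Z}.\tag{3}$$
This is the $q$ of the theorem.

**The $L^2$ theory** [R, Theorems 1.1 and 7.1, and §2].
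$$\sup_{t\ne0}\|\nabla\mathcal Sf(\cdot,t)\|_2\lesssim\|f\|_2,\tag{4}$$
$$\iint_{\mathbb R^{n+1}_+}|\nabla\mathcal Df|^2\,t\,dx\,dt\lesssim\|f\|_2^2.\tag{5}$$
Both are also quoted in [HMM], the second from [HMaMo]. We use (5) only for (T6).

**Standard facts on $H^p$** ([St, Chapter III], [CW], [TW]). Let $\frac n{n+\alpha}<p\le1$. An atom is a function $a$ supported in a ball of radius $\rho$, with $|a|\le\rho^{-n/p}$ and $\int a=0$.

- **(H1)** Each $f\in H^p\cap L^2$ is a sum $\sum\lambda_ia_i$, convergent in $L^2$, with atoms $a_i$ and $\sum|\lambda_i|^p\lesssim\|f\|_{H^p}^p$.
- **(H2)** If $\int m=0$, $\|m\|_2\le1$ and $\|m\|_{L^2(|x|>R)}\le R^{-n/2-\alpha}$ for all $R\ge4$, then $\|m\|_{H^p}\lesssim1$.
- **(H3)** A sublinear operator bounded from $H^1$ to $L^1$ and on $L^{p_1}$ is bounded on $L^\sigma$ for $1<\sigma<p_1$.

**Conventions.** $M$ is the uncentred Hardy–Littlewood maximal operator, and $M_\sigma h=(M|h|^\sigma)^{1/\sigma}$. The hypotheses are invariant under translations, dilations, the reflection $t\mapsto-t$ and passage to $L^*$. So we treat only $L$ in the upper half-space, and each statement, once proved, is available in the other cases.

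As usual, we prove (T1)–(T5) for $f$ in a dense class and extend the operators by continuity. We use $L_c^\infty\cap H^p$, where $L^\infty_c$ denotes the bounded functions with compact support.

## 3. The local estimate

Let $u$ be a solution. Since $A$ is independent of $t$, difference quotients and (3) show that $\partial_tu$ is also a solution. Hence $\partial_t\nabla u\in L^q_{\rm loc}$, and we always take the representative of $\nabla u$ that is locally absolutely continuous on almost every vertical line. Then $\nabla u(\cdot,t)$ is defined on every slice and is continuous in $t$ with values in $L^q_{\rm loc}$.

**Lemma 1.** *Let $Z=\Delta\times J$ have radius $r$, and let $Lu=0$ in $2Z$. For every constant $c$,*
$$\Big\langle\sup_{t\in J}|\nabla u(\cdot,t)|\Big\rangle_{q,\Delta}\lesssim r^{-1}\langle u-c\rangle_{2,2Z}.$$

*Proof.* For almost every $x\in\Delta$, the fundamental theorem of calculus gives
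$$\sup_{t\in J}|\nabla u(x,t)|\le\frac1{2r}\int_J|\nabla u(x,s)|\,ds+\int_J|\nabla\partial_su(x,s)|\,ds.$$
So the quantity to be estimated is $\lesssim\langle\nabla u\rangle_{q,Z}+r\langle\nabla\partial_tu\rangle_{q,Z}$. By (3) for $\partial_tu$, this is $\lesssim\langle\nabla u\rangle_{q,\frac32Z}$. Now apply (3) to $u-c$. ∎

Define the vertical maximal function and the shells
$$VF(x)=\sup_{t\in\mathbb R}|F(x,t)|,\qquad\Sigma_R(X_0)=\{X:R\le|X-X_0|<2R\}.$$

**Lemma 2.** *Suppose that $Lu=0$ and $|u|\le\varepsilon R^{1-n}$ in $\{|X-X_0|>R/2\}$. Then*
$$\|V(1_{\Sigma_R(X_0)}\nabla u)\|_\sigma\lesssim\varepsilon R^{n/\sigma-n},\qquad0<\sigma\le q.$$

*Proof.* Cover the shell by boundedly many cylinders of radius $R/8$ centred in it. Their doubles lie in $\{|X-X_0|>R/2\}$, so Lemma 1 gives the case $\sigma=q$. Hölder's inequality gives the rest. ∎

**Lemma 3 (the kernel).** *Let $X=(x,t)$. If $t\neq0$ and $1<\sigma\le q$, then*
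$$\|k_X\|_\sigma\lesssim|t|^{n/\sigma-n}.\tag{6}$$
*For any $t$, if $|X-X'|\le r/4$, then*
$$\int_{|(y,0)-X|\ge r}|k_X-k_{X'}|\,|f|\,dy\lesssim\Big(\frac{|X-X'|}r\Big)^\alpha\sum_{j\ge1}2^{-j\alpha}\langle f\rangle_{q',\Delta(x,2^jr)}\lesssim\inf_{\Delta(x,r)}M_{q'}f.\tag{7}$$

*Proof.* Use Lemma 2 for $L^*$, with $X_0=X$. For (6), apply it to $\overline{E(X,\cdot)}$ with $R=2^j|t|$. By (1) we may take $\varepsilon\approx1$. Sum over $j\ge0$.

For (7), apply it to $\overline{E(X,\cdot)-E(X',\cdot)}$ with $R=2^{j-1}r$. By (2) we may take $\varepsilon\approx(|X-X'|/R)^\alpha$. By Hölder's inequality, the points $y$ with $(y,0)\in\Sigma_R(X)$ contribute $\lesssim\varepsilon\langle f\rangle_{q',\Delta(x,2R)}$. Sum over $j\ge1$. ∎

We will use the familiar fact that $\mathcal Sf$ and $\mathcal Df$ are solutions off $\operatorname{supp}f\times\{0\}$ when $f\in L^2$ has compact support. For $\mathcal S$ this follows from Fubini's theorem. For $\mathcal D$, let $G$ be any compact neighbourhood of $\operatorname{supp}f\times\{0\}$. Lemma 1, with the Hahn–Banach and Riesz theorems, gives a measure $\mu$ on $G$ such that $\mathcal Df=\int E(\cdot,Y)\,d\mu(Y)$ off $G$, and Fubini's theorem applies again.

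If $Lu=0$ in $\mathbb R^n\times(t_0,\infty)$ and $t>t_0$, then
$$-\int_{\mathbb R^n}e\cdot A\nabla u(x,t)\,\Phi(x,t)\,dx=\int_t^\infty\!\!\int_{\mathbb R^n}A\nabla u\cdot\nabla\Phi\,dx\,ds,\qquad\Phi\in C_0^\infty(\mathbb R^{n+1}).\tag{8}$$
To see this, test the equation with $\Phi(x,s)\min\{1,(s-t)_+/\eta\}$ and let $\eta\downarrow0$.

**Lemma 4 (cancellation).** *Suppose that $u$ is a solution both in $\mathbb R^n\times(t_0,\infty)$ and outside some ball, and that $u(X)=O(|X|^{1-n-\alpha})$ at infinity. Then for $t>t_0$ we have $\nabla u(\cdot,t)\in L^1$ and*
$$\int_{\mathbb R^n}\nabla_xu(x,t)\,dx=0,\qquad\int_{\mathbb R^n}e\cdot A\nabla u(x,t)\,dx=0.$$

*Proof.* Lemma 2 gives $\|V(1_{\Sigma_R(0)}\nabla u)\|_1=O(R^{-\alpha})$ for large $R$. Hence $\nabla u(\cdot,t)\in L^1$ and $\iint_{\Sigma_R(0)}|\nabla u|=O(R^{1-\alpha})$.

Take $\Phi\in C_0^\infty(B(0,2R))$ with $0\le\Phi\le1$, $\Phi=1$ on $B(0,R)$ and $|\nabla\Phi|\lesssim1/R$. The right side of (8) is $O(R^{-\alpha})$. So is $\int\Phi\nabla_xu\,dx=-\int u\nabla_x\Phi\,dx$, taken at height $t$. Let $R\to\infty$. ∎

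## 4. The single layer potential

### 4.1. (T1) and (T2) for $2<p<q$

Fix $f\in L^\infty_c$ and $t>0$, and put $g=|\nabla\mathcal Sf(\cdot,t)|$.

**Lemma 5 (splitting).** *Let $Z=\Delta\times J$ be a cylinder with $t\in J$. Put $f_0=f1_{16\Delta}$, $f_1=f-f_0$ and $m=\inf_\Delta M_2f$. Then*
$$\sup_{s\ne0}\langle\nabla\mathcal Sf_0(\cdot,s)\rangle_{2,2\Delta}\lesssim m,\qquad\Big\langle\sup_{s\in J}|\nabla\mathcal Sf_1(\cdot,s)|\Big\rangle_{q,\Delta}\lesssim\langle g\rangle_{2,2\Delta}+m.$$

*Proof.* The first bound follows from (4).

Let $r$ be the radius of $Z$. The function $u=\mathcal Sf_1$ is a solution in $16\Delta\times\mathbb R$. There $\partial_tu(X)=-\int(e\cdot k_X)f_1$, by the translation invariance of $E$. Apply (7) at the centre of $Z$, with $16r$ in place of $r$. It shows that the oscillation of $\partial_tu$ on $2Z$ is $\lesssim m$. Thus
$$\sup_{2Z}|\partial_tu|\lesssim\langle\partial_tu(\cdot,t)\rangle_{2,2\Delta}+m.$$
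Let $c$ be the mean of $u(\cdot,t)$ on $2\Delta$. For $(x,s)\in2Z$,
$$|u(x,s)-c|\le|u(x,t)-c|+4r\sup_{2Z}|\partial_tu|.$$
Poincaré's inequality on $2\Delta$, followed by the first bound of the lemma, gives
$$r^{-1}\langle u-c\rangle_{2,2Z}\lesssim\langle\nabla u(\cdot,t)\rangle_{2,2\Delta}+m\lesssim\langle g\rangle_{2,2\Delta}+m.$$
Lemma 1 finishes the proof. ∎

*Proof of (T1).* First, $\|g\|_p<\infty$. This follows from Lemma 1 on bounded sets, and from (1) and Lemma 2 on large dyadic shells.

Let $K>1$, $\delta=K^{1-q/2}$ and $\lambda>0$. Decompose the open set $\{M_2g>\lambda\}$, which has finite measure, into Whitney cubes $Q$. They cover $\{g>K\lambda\}$ up to a null set. For each $Q$, let $\Delta$ be the concentric ball of radius $\operatorname{diam}Q$. A fixed dilate of $\Delta$ contains a point where $M_2g\le\lambda$, so $\langle g\rangle_{2,2\Delta}\lesssim\lambda$.

If $Q\subset\{M_2f>\delta\lambda\}$, we use only $\int_Qg^2\lesssim\lambda^2|Q|$. Otherwise, Lemma 5 gives $g\le g_0+g_1$ on $Q$, with $\langle g_0\rangle_{2,Q}\lesssim\delta\lambda$ and $\langle g_1\rangle_{q,Q}\lesssim\lambda$. At each point either $g\le2g_0$ or $g\le2g_1$, so
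$$\int_{Q\cap\{g>K\lambda\}}g^2\le\int_Q\Big(4g_0^2+(K\lambda)^{2-q}(2g_1)^q\Big)\lesssim K^{2-q}\lambda^2|Q|.$$
Summing over all the cubes,
$$\int_{\{g>K\lambda\}}g^2\lesssim K^{2-q}\lambda^2|\{M_2g>\lambda\}|+\lambda^2|\{M_2f>\delta\lambda\}|.$$
Multiply by $\lambda^{p-3}$ and integrate over $\lambda>0$. Since $M_2$ is bounded on $L^p$,
$$K^{2-p}\|g\|_p^p\le CK^{2-q}\|g\|_p^p+C\delta^{-p}\|f\|_p^p,$$
with $C$ independent of $K$ and $t$. As $p<q$, the first term on the right is absorbed when $K$ is large. ∎

*Proof of (T2).* Let $|x-z|<s$ and $s>t$. The ball $W=B((x,s),s/4)$ lies in the cylinder $\Delta(z,2s)\times(-2s,2s)$ and has comparable measure. Lemma 5 for this cylinder gives
$$\langle\nabla\mathcal Sf\rangle_{2,W}\lesssim M_2g(z)+M_2f(z).$$
By (T1), the right side has $L^p$ norm $\lesssim\|f\|_p$, uniformly in $t$. Take the supremum over these $(x,s)$, then let $t\downarrow0$ and use monotone convergence. ∎

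### 4.2. (T1) and (T2) for $\frac n{n+\alpha}<p\le2$

Let $\frac n{n+\alpha}<p\le1$, let $a$ be an atom, and put $u=\mathcal Sa$. After translating and dilating, $a$ is supported in $\Delta(0,1)$. Since $\int a=0$, (2) gives
$$|u(X)|\lesssim|X|^{1-n-\alpha},\qquad|X|\ge2.\tag{9}$$
Write $\nabla u=\sum_{j\ge1}F_j$, where $F_1=1_{B(0,4)}\nabla u$ and $F_j=1_{\Sigma_{2^j}(0)}\nabla u$ for $j\ge2$. By Lemma 2,
$$\|VF_j\|_\sigma\lesssim2^{j(n/\sigma-n-\alpha)},\qquad j\ge2,\quad0<\sigma\le q.\tag{10}$$

Let $\mathcal NF$ denote either $\widetilde N_*F$ or $|F(\cdot,t)|$ for a fixed $t>0$. In both cases:

- $\mathcal NF\lesssim M_2(VF)$ almost everywhere, so $\|\mathcal NF\|_q\lesssim\|VF\|_q$;
- if $F$ vanishes outside $B(0,R)$, then $\mathcal NF$ vanishes outside $\Delta(0,3R)$.

For $\widetilde N_*$, both facts follow from the inclusion $B((x,s),\frac s4)\subset\Delta(z,\frac54s)\times(\frac34s,\frac54s)$, valid when $|x-z|<s$. Hölder's inequality and (10) now give
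$$\|\mathcal NF_j\|_p\lesssim2^{jn(1/p-1/q)}\|VF_j\|_q\lesssim2^{j(n/p-n-\alpha)},\qquad j\ge2.$$
Fix $p_1\in(2,q)$. By Hölder's inequality and §4.1, $\|\mathcal NF_1\|_p\lesssim\|\mathcal N(\nabla u)\|_{p_1}\lesssim1$. Since $n/p<n+\alpha$,
$$\|\mathcal N(\nabla\mathcal Sa)\|_p^p\le\sum_{j\ge1}\|\mathcal NF_j\|_p^p\lesssim1.$$

For $f\in L^\infty_c\cap H^p$, decompose $f$ as in (H1). By (4), the series $\sum\lambda_i\nabla\mathcal Sa_i$ converges to $\nabla\mathcal Sf$ in $L^2$ on each slice, uniformly in the height. Therefore $\mathcal N(\nabla\mathcal Sf)\le\sum|\lambda_i|\,\mathcal N(\nabla\mathcal Sa_i)$ almost everywhere. This proves (T1) and (T2) for $p\le1$. The range $1<p\le2$ follows from (H3) and §4.1. ∎

### 4.3. (T3) and (T4)

For $t>0$, let $T_tf$ be either $-e\cdot A\nabla\mathcal Sf(\cdot,t)$ or a component of $\nabla_x\mathcal Sf(\cdot,t)$. We claim that
$$\sup_{t>0}\|T_tf\|_{H^p}\lesssim\|f\|_{H^p},\qquad\tfrac n{n+\alpha}<p<q.\tag{11}$$
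For $p>1$ this follows from (T1). For $p\le1$, take an atom $a$ supported in $\Delta(0,1)$. Then:

- $\|T_ta\|_2\lesssim1$, by (4);
- $\|T_ta\|_{L^2(|x|>R)}\lesssim R^{-n/2-\alpha}$ for $R\ge4$, by (10) with $\sigma=2$;
- $\int T_ta=0$, by (9) and Lemma 4.

So $\|T_ta\|_{H^p}\lesssim1$ by (H2), and (11) follows from (H1) and (4).

Now let $f\in L^\infty_c\cap H^p$ and $t\downarrow0$. By (4), the slices $\nabla\mathcal Sf(\cdot,t)$ are bounded in $L^2$, and $\nabla\mathcal Sf$ is locally integrable up to the boundary. Thus (8) shows that $-e\cdot A\nabla\mathcal Sf(\cdot,t)$ converges weakly in $L^2$, with limit $\partial_\nu\mathcal Sf=\frac12f+\widetilde Kf$. By (1) and dominated convergence, $\mathcal Sf(\cdot,t)\to Sf$ pointwise and boundedly. Hence $\nabla_x\mathcal Sf(\cdot,t)\to\nabla_xSf$ weakly in $L^2$.

Recall that $\|h\|_{H^p}\approx\|\sup_{\tau>0}|\varphi_\tau*h|\|_p$ for a fixed Schwartz function $\varphi$ of integral one. By Fatou's lemma, this expression is lower semicontinuous under weak $L^2$ convergence. So (11) gives (T3) and (T4). ∎

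## 5. The double layer potential

### 5.1. (T5)

For $f,h\in L^\infty_c$ and $t>0$, Fubini's theorem and the symmetries of $E$ give
$$\int\mathcal Df(x,t)\,\overline{h(x)}\,dx=-\int f(y)\,\overline{e\cdot A^*(y)\nabla\mathcal S_{L^*}h(y,-t)}\,dy.$$
By (T1) for $L^*$ in the lower half-space,
$$\sup_{t>0}\|\mathcal Df(\cdot,t)\|_\sigma\lesssim\|f\|_\sigma,\qquad q'<\sigma<\infty.\tag{12}$$

Fix $q'<\sigma<p$ and $t>0$. Let $X=(x,s)$ with $|x-z|<s$ and $s>t$. Put $\Delta=\Delta(x,s)$, $f_0=f1_{8\Delta}$ and $f_1=f-f_0$. For $X'=(x',t)$ with $x'\in\Delta$, write
$$\mathcal Df(X)=\mathcal Df_0(X)+\big[\mathcal Df_1(X)-\mathcal Df_1(X')\big]-\mathcal Df_0(X')+\mathcal Df(X').$$
Take absolute values and average over $x'\in\Delta$. Each of the first three terms contributes $\lesssim M_\sigma f(z)$: the first by (6), the second by (7) with $r=8s$, and the third by (12). Hence
$$|\mathcal Df(X)|\lesssim M_\sigma f(z)+M\big(\mathcal Df(\cdot,t)\big)(z).$$
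By (12), the right side has $L^p$ norm $\lesssim\|f\|_p$, uniformly in $t$. Take the supremum over these $X$ and let $t\downarrow0$. ∎

### 5.2. BMO and Hölder data

Let $0\le\beta<\alpha$. Write $[f]_\beta$ for the $\dot C^\beta$ seminorm if $\beta>0$, and for the BMO seminorm if $\beta=0$. Let $f_\Delta$ be the mean of $f$ on $\Delta$. We have the standard bound
$$\langle f-f_{\Delta(x,r)}\rangle_{2,\Delta(x,2^jr)}\lesssim j\,(2^jr)^\beta[f]_\beta,\qquad j\ge1.$$
Inserting it in (7) gives, for $X=(x,t)$ and $|X-X'|\le r/4$,
$$\int_{|(y,0)-X|\ge r}|k_X-k_{X'}|\,|f-f_{\Delta(x,r)}|\,dy\lesssim|X-X'|^\beta[f]_\beta.\tag{13}$$

For such $f$, the potential $\mathcal Df$ is defined modulo constants by
$$\mathcal Df(X)-\mathcal Df(X')=-\int\big((k_X-k_{X'})\cdot Ae\big)f\,dy,\qquad X,X'\in\mathbb R^{n+1}_+.\tag{14}$$
The integral converges absolutely by (6) and (7). By (7), $\mathcal Df$ is the locally uniform limit, modulo constants, of $\mathcal D(f1_{\Delta(0,N)})$ as $N\to\infty$. So it is a solution, by (3). Pairing this limit with atoms shows that on each slice it agrees with the definition by duality used in [HMM].

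Apply Lemma 4, for $L^*$ and with $t$ reflected, to $\overline{E(X,\cdot)-E(X',\cdot)}$ on the slice of height $0$. It gives
$$\int(k_X-k_{X'})\cdot Ae\,dy=0,\qquad X,X'\in\mathbb R^{n+1}_+.$$
We may therefore subtract any constant from $f$ in (14).

*Proof of (T6).* Let $Q$ have centre $x$, and put $X=(x,0)$ and $r=16\sqrt n\,\ell(Q)$. The cylinder $Z$ with centre $X$ and radius $r/16$ contains $Q\times(0,\ell(Q))$, and $2Z\subset B(X,r/4)$. We may assume that $f_{\Delta(x,r)}=0$. Put $f_0=f1_{\Delta(x,r)}$ and $f_1=f-f_0$. By (5),
$$\iint_{\mathbb R^{n+1}_+}|\nabla\mathcal Df_0|^2\,t\,dx\,dt\lesssim\|f_0\|_2^2\lesssim|Q|\,[f]_0^2.$$

For $X'\in2Z$, put $v(X')=\int((k_X-k_{X'})\cdot Ae)f_1\,dy$. By (7), truncating $f_1$ exhibits $v$ as a uniform limit of solutions in $2Z$, so $v$ is a solution. It differs from $\mathcal Df_1$ by a constant in the upper half of $2Z$, and $|v|\lesssim[f]_0$ by (13). So (3) gives
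$$\int_0^{\ell(Q)}\!\!\int_Q|\nabla\mathcal Df_1|^2\,t\,dx\,dt\lesssim r^{n+2}\langle\nabla v\rangle_{2,Z}^2\lesssim|Q|\,[f]_0^2.$$
Adding the two estimates proves (T6). ∎

*Proof of (T7).* Let $X=(x,t)$ with $t>0$, and take $r=t$ in (13). The domain of integration is then all of $\mathbb R^n$, so
$$|\mathcal Df(X)-\mathcal Df(X')|\lesssim|X-X'|^\beta[f]_\beta\qquad\text{if }|X-X'|\le t/4.\tag{15}$$

For arbitrary $X,X'\in\mathbb R^{n+1}_+$, put $d=|X-X'|$. Then (15) applies to the pair $X+4de$, $X'+4de$. It also applies to consecutive points of the sequence $X+4d(3/4)^je$, $j\ge0$, which tends to $X$, and to the corresponding sequence for $X'$. Adding these estimates,
$$|\mathcal Df(X)-\mathcal Df(X')|\lesssim d^\beta[f]_\beta\Big(1+2\sum_{j\ge0}(3/4)^{j\beta}\Big)\lesssim d^\beta[f]_\beta.$$
Thus $\mathcal Df$ extends to $\overline{\mathbb R^{n+1}_+}$ with the same bound. This completes the proof of the theorem. ∎
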